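\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Qat}{\mathsf{Q}_{\mathrm{at}}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Edg}{\mathsf{Edg}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\mem}{\mathrel{\varepsilon}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
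\newcommand{\cL}{\mathcal{L}}
\newcommand{\VB}{\mathbf{V}^{\mathbb{B}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\lra}{\leftrightarrow}

\title{Propositional quantifiers over complete modal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holliday asked for which modal logics $L$ the propositionally quantified logic of the complete $L$-algebras can be axiomatized. We answer this question for the fifteen logics of the modal cube, for all normal extensions of K5, and for all normal and non-normal logics contained in KTB, KD5, S4.3, GL or Grz.2. In the cube, the quantified logic is axiomatizable exactly when $L$ contains K45. It is then decidable, and in the other eleven cases it is many-one equivalent to validity in Boolean-valued second-order logic. The same two alternatives exhaust the extensions of K5, and we determine which one holds for each of them. In particular, quantified K5 is not axiomatizable over complete algebras, although it is decidable over Kripke frames. The boundary of axiomatizability is the same, for all these logics, over neighbourhood frames.

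\medskip
\noindent\emph{Keywords:} propositional quantifiers, complete Boolean algebras, non-normal modal logics, Euclidean modal logics, Boolean-valued second-order logic.

\noindent\emph{Math. Subject Class.} 03B45, 03B25, 03C90, 03D35, 06E25.
\end{abstract}

\section{Introduction}

\paragraph{Quantifying over propositions.}
The statement that everything an agent believes is true is expressed by the formula $\forall p(\Box p\to p)$. Such formulas have a direct algebraic semantics: propositions form a complete Boolean algebra, $\Box$ is an operation on it, and $\forall$ is a meet. Kripke frames give the special case in which the algebra is atomic and $\Box$ preserves all meets. These two assumptions bring their own validities, such as the Barcan formula, and it is natural to ask what remains without them.

Holliday \cite{Ho19} proved that S5 with the usual axioms and rules for quantifiers is complete for the complete S5-algebras. He then asked for which normal modal logics $L$ the quantified logic of the complete $L$-algebras can be axiomatized. The question makes equal sense for non-normal logics, where $\Box$ is an arbitrary operation. This is the setting of possibility semantics \cite{Ho21}, and its atomic case is neighbourhood semantics.

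\paragraph{Earlier results.}
Over Kripke frames the corresponding question is well understood; see \cite{Fr24} for a survey. Quantified S5 is decidable \cite{Fi70,Ka70}. For K, KT, KTB, K4, S4 and S4.2 the quantified logic is not axiomatizable \cite{Fi70}, and it is in fact as complex as full second-order logic, a result due to Fine and Kripke (see \cite{Kr97} and also \cite{KT96}). Fritz \cite{Fr22} gave general methods in both directions and proved decidability for Euclidean frames, that is, for K5. Ding and Li \cite{DL24} axiomatized this last logic.

Less is known beyond Kripke frames. Kremer \cite{Kr97} embedded second-order arithmetic in quantified S4 over topological spaces, which are the atomic complete S4-algebras. For arbitrary complete algebras, the closest work is Ding's. He extended Holliday's theorem to the logics above quantified S5 \cite{Di18}, and he axiomatized the logic of the complete KD45-algebras and proved it decidable \cite{Di21}.

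\paragraph{Contributions and organization.}
Let $\Q(L)$ be the set of quantified formulas valid in all complete $L$-algebras, and let $\Qat(L)$ be the set of those valid in the atomic ones. Throughout, \emph{axiomatizable} means recursively enumerable.

In Part I we prove that neither set is axiomatizable if $L$ is contained in KTB, KD5, S4.3, GL or Grz.2. In the first three cases, and for finitely axiomatizable $L$, we find the exact complexity of $\Q(L)$: it is that of Boolean-valued second-order logic \cite{IV15}. The reductions assume nothing about $\Box$, because quantifiers can define the part of an algebra on which an operation is normal. For KD5 the countermodels cannot come from Kripke frames, by Fritz's theorem. We build algebras in which the cluster of a Euclidean frame is replaced by a set of ultrafilters, and each world fails to see at most one of them. The function sending a world to this missing ultrafilter is definable with a quantifier, and it can encode an arbitrary graph.

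In Part II we show that this is the only obstruction above K5. For every extension of K5 which excludes it, we reduce $\Q(L)$ and $\Qat(L)$ to the first-order theory of Boolean algebras with a distinguished filter. This extends Ding's decidability theorem. Parts I and II share only the preliminaries of Section \ref{sec:prelim}.

In Part III we combine the two parts and classify the extensions of K5 and the standard systems.

\section{Complete algebras and their quantified logics}\label{sec:prelim}
This section fixes the semantics and collects the facts on second-order logic and on KD45-operators that are used later. We work in ZFC.

\subsection{Language and semantics}
\emph{Formulas} are given by
\[\phi::=p\mid\bot\mid\phi\to\phi\mid\Box\phi\mid\forall p\,\phi,\]
with the usual abbreviations. A \emph{logic} is a set of quantifier-free formulas.

\begin{definition}
A \emph{complete algebra} is a pair $(B,\Box)$, where $B$ is a complete Boolean algebra and $\Box:B\to B$ is any map. Each formula defines an operation on $B$, with
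\[(\forall p\,\phi)(\bar b)=\bigwedge_{a\in B}\phi(a,\bar b).\]
A formula is \emph{valid} if this operation is constantly $1$. An \emph{$L$-algebra} is one that validates every member of $L$.
\end{definition}

We use the same notation for a formula and its operation. A logic is \emph{finitely axiomatizable} if it is so over the least congruential logic E. For normal logics this has the usual meaning. We write $B\res e$ for the Boolean algebra of elements below $e$.

Two families of Kripke frames will be needed. For $m\geq1$ and $k\geq 0$, the Euclidean frame $\mathbb{F}(m,k)$ consists of a cluster of $m+k$ points and an irreflexive root which sees exactly $m$ of them. The reflexive and transitive frame $\mathbb{C}(m)$ is a chain of three clusters of sizes $1$, $1$ and $m$, the last one being final. Put
\[\Lambda_1:=\mathrm{Log}\{\mathbb{F}(m,1)\mid 1\leq m<\omega\},\qquad
\Lambda_2:=\mathrm{Log}\{\mathbb{C}(m)\mid 1\leq m<\omega\}.\]
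Then $\mathrm{KD5}\subseteq\Lambda_1$ and $\mathrm{S4.3}\subseteq\Lambda_2$. These logics remain valid on the frames with $m$ infinite: identifying those of the $m$ points which agree on the variables of a given formula is a bounded morphism. Also $\mathbb{F}(m,0)$ validates $\Lambda_1$, being a bounded morphic image of $\mathbb{F}(m,1)$.

\subsection{Second-order validity}
Let $\Val$ be the set of second-order sentences $\psi$ such that ``$\psi$ is true in all structures'' has value $1$ in every Boolean-valued universe $\VB$. This is the validity problem of Boolean-valued second-order logic \cite{IV15}.

A \emph{graph} is a nonempty set with a symmetric irreflexive relation and without isolated vertices. The following codings are standard (cf.\ \cite[Section 5.5]{Hod93}).

\begin{lemma}\label{lem:coding}
\begin{enumerate}
\item For each finite relational vocabulary there are first-order formulas in the language of graphs such that every structure of that vocabulary is isomorphic to the one they define in some graph.
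\item From a second-order sentence $\psi$ one can compute a monadic second-order sentence $\psi'$ such that, provably in ZFC, $\psi$ is true in all structures iff $\psi'$ is true in all graphs.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, take a vertex for each element and for each tuple of each relation. Join a tuple to each of its entries through an intermediate vertex. Record the role of each of these vertices (element, tuple of a given relation, position in a tuple) by attaching a characteristic number, at least two, of leaves. For 2, add sorts for tuples of the relevant lengths, with their projections. This is a first-order condition, and under it all second-order quantifiers become monadic. Then apply 1.
\end{proof}

\subsection{Belief operators}
\begin{definition}
A \emph{belief operator} on a complete Boolean algebra $B$ is a KD45-operator, that is, a map $\A:B\to B$ such that
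\[\A1=1,\quad \A0=0,\quad \A(a\wedge b)=\A a\wedge\A b,\quad \A\A a=\A a,\quad \A\neg\A a=\neg\A a.\]
\end{definition}
The fixed points of $\A$ form a subalgebra $B_\A$, which is also the range of $\A$. For $e\in B_\A$ and $a\in B$ we have
\begin{equation}\label{eq:belief}
e\leq a\ \Rightarrow\ e\leq\A a,\qquad \A(e\to a)=e\to\A a,\qquad \A(\A a\to a)=1.
\end{equation}
The algebra $B_\A$ is complete, the join of $S\subseteq B_\A$ being $\A\bigvee S$. This need not be the join in $B$. All joins and meets written below are taken in $B$.

Put $[a=b]:=\A(a\lra b)$. This is a $B_\A$-valued congruence for the Boolean operations. A map $t:B^n\to B_\A$ is \emph{extensional} if
\[[a=b]\wedge t(\ldots,a,\ldots)\leq t(\ldots,b,\ldots)\]
in each argument. The next lemma is the maximum principle for Boolean-valued models. It is closely related to Ding's result that $\forall p\Box\phi\to\Box\forall p\Box\phi$ holds in complete KD45-algebras \cite{Di21}.

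\begin{lemma}\label{lem:max}
Every extensional $t:B\to B_\A$ attains a greatest and a least value. Hence the extensional maps are closed under Boolean operations and under $\forall$ and $\exists$.
\end{lemma}
\begin{proof}
Choose a maximal family of pairwise disjoint nonzero $e_i\in B_\A$, each of which lies below some value $t(a_i)$. Let $a=\bigvee_i(e_i\wedge a_i)$. Then $e_i\leq a\lra a_i$, so $e_i\leq[a=a_i]$ by \eqref{eq:belief}, and so $e_i\leq t(a)$. For any $b$, the element $t(b)\wedge\neg t(a)$ of $B_\A$ is disjoint from every $e_i$. By maximality it is $0$. For the least value, consider $\neg t$.
\end{proof}

\section*{Part I: Non-axiomatizability}

\section{Interpreting second-order logic}\label{sec:interp}
In this section we translate monadic second-order sentences about graphs into formulas, in such a way that Boolean-valued validities become valid in every complete algebra.

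\subsection{Normalization}
The first step replaces an arbitrary definable operation by a belief operator.

\begin{lemma}\label{lem:normal}
For every formula $\alpha(p)$ there is a formula $\A(p)$ which defines a belief operator in every complete algebra, and which agrees with $\alpha$ in every algebra where $\alpha$ defines a belief operator.
\end{lemma}
\begin{proof}
Let $g$ be the universal closure of the conjunction of the five equations for belief operators, written for $\alpha$ as biconditionals. Put
\[e:=g\wedge\alpha(g),\qquad \A(p):=(e\wedge\alpha(p))\vee(\neg e\wedge p).\]
Since $e\leq g$, we have $e\wedge\alpha(e)=e\wedge\alpha(g)\wedge\alpha(\alpha(g))=e$, and therefore $e\wedge\alpha(a)=e\wedge\alpha(e\wedge a)$ for all $a$. Thus $\A$ acts componentwise on $B\cong B\res e\times B\res\neg e$. On the first factor it is $a\mapsto e\wedge\alpha(a)$, which satisfies the five equations because $e\leq g$. On the second it is the identity, which satisfies them too. If $\alpha$ is a belief operator, then $e=1$.
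\end{proof}

\subsection{Schemes and comprehension}
\begin{definition}\label{def:scheme}
A \emph{scheme} consists of formulas $\alpha(p)$, $\pi(p)$ and $\eta(p,q)$. The last two may have further free variables, called parameters. The scheme \emph{realizes} a graph $(V,E)$ in an algebra $(\Pow(X),\Box)$ if there are a proper filter $F$ on $X$, pairwise disjoint sets $Z_v\subseteq X$ for $v\in V$, and values of the parameters such that:
\begin{enumerate}
\item $\alpha(a)=X$ if $a\in F$, and $\alpha(a)=\varnothing$ otherwise;
\item the nonempty values of $\pi$ are exactly the sets $Z_v$, and $X\setminus Z_v\notin F$ for all $v$;
\item $\pi(a)=\pi(b)$ whenever $(a\lra b)\in F$;
\item if $\pi(a)=Z_v$ and $\pi(b)=Z_w$, then $\eta(a,b)=X$ if $v$ and $w$ are adjacent, and $\eta(a,b)=\varnothing$ otherwise.
\end{enumerate}
\end{definition}

Fix a scheme, and let $\A$ be obtained from $\alpha$ by Lemma \ref{lem:normal}. Define
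\begin{align*}
\sP(p)&:=\exists q([p=q]\wedge\pi(q)), & p\approx q&:=\A(\sP(p)\lra\sP(q)),\\
\Dom(p)&:=\neg\A\neg\sP(p), & p\mem c&:=\A(\sP(p)\to c),
\end{align*}
and
\begin{align*}
\Edg(p,q)&:=\A\,\exists p'\exists q'(p\approx p'\wedge q\approx q'\wedge\eta(p',q')),\\
\Sep&:=\A\,\forall p\forall q(\sP(p)\wedge\sP(q)\to p\approx q).
\end{align*}
Consider any complete algebra and any values of the parameters. Then $\approx$ is a $B_\A$-valued equivalence relation. Call $t:B\to B_\A$ \emph{invariant} if $(a\approx b)\wedge t(a)\leq t(b)$ for all $a,b$. Since $\A$ preserves finite meets and fixes the values of $\approx$, the map $\Dom$ is invariant, $\Edg$ is invariant in both arguments, and $\mem$ is invariant in its first argument and extensional in its second. Moreover $[a=b]\leq\sP(a)\lra\sP(b)$, so $[a=b]\leq(a\approx b)$ by \eqref{eq:belief}. Hence $\approx$, $\Dom$, $\Edg$ and $\mem$ are all extensional.

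The next lemma applies to all invariant maps, whether or not they are definable.

\begin{lemma}\label{lem:compr}
For every invariant $t:B\to B_\A$ there is $c\in B$ such that, for all $b$,
\[\Sep\wedge\Dom(b)\leq(b\mem c)\lra t(b).\]
\end{lemma}
\begin{proof}
Let $c=\bigvee_a(\sP(a)\wedge t(a))$. Then $t(b)\leq\sP(b)\to c$, so $t(b)\leq(b\mem c)$ by \eqref{eq:belief}. Let $g$ be the value of the formula following $\A$ in $\Sep$. By invariance,
\[g\wedge\sP(b)\wedge c=\bigvee_a\big(g\wedge\sP(b)\wedge\sP(a)\wedge t(a)\big)\leq\bigvee_a\big((a\approx b)\wedge t(a)\big)\leq t(b).\]
Hence $g\wedge(\sP(b)\to c)\wedge\neg t(b)\leq\neg\sP(b)$. Applying $\A$, we get $\Sep\wedge(b\mem c)\wedge\neg t(b)\leq\neg\Dom(b)$.
\end{proof}

For a monadic second-order formula $\theta$ about graphs, obtain $\theta^\dagger$ as follows. Read all variables as propositional variables, replace equality, adjacency and membership by $\approx$, $\Edg$ and $\mem$, and restrict the individual quantifiers to $\Dom$. With $\gamma$ the first-order axiom for graphs, put
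\[\theta^\sharp:=\Sep\wedge\gamma^\dagger\to\theta^\dagger.\]

\begin{prop}\label{prop:interp}
Let $\theta$ be a monadic second-order sentence.
\begin{enumerate}
\item If ``$\theta$ is true in all graphs'' has value $1$ in every $\VB$, then $\theta^\sharp$ is valid in every complete algebra.
\item If the scheme realizes in some algebra a graph refuting $\theta$, then $\theta^\sharp$ is not valid in that algebra.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a nontrivial complete algebra and values of the parameters. By Lemma \ref{lem:max}, the value of $\theta^\sharp$ lies in $B_\A$. We force with $\mathbb{B}=B_\A$. Let $\cG$ be a generic ultrafilter containing $\Sep$. In $\mathbf{V}[\cG]$, form the structure $M$ whose elements are the $a\in B$ with $\Dom(a)\in\cG$, modulo the relation $(a\approx b)\in\cG$. Adjacency is given by $\Edg(a,b)\in\cG$.

Each $c\in B$ determines the subset of $M$ consisting of the classes of those $a$ with $(a\mem c)\in\cG$. Every subset of $M$ in $\mathbf{V}[\cG]$ arises in this way. Indeed, given a name $\dot S$ for it, let $t(a)$ be the Boolean value of ``$a$ represents an element of $M$ which belongs to $\dot S$''. This is an invariant map in $\mathbf{V}$, and Lemma \ref{lem:compr} supplies $c$.

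By induction, with Lemma \ref{lem:max} at the quantifier steps, a monadic second-order formula holds in $M$ iff the value of its translation belongs to $\cG$. Under the hypothesis of 1, therefore, $\theta^\sharp\in\cG$. The same is trivially true if $\Sep\notin\cG$. So $\theta^\sharp$ is forced to belong to $\cG$, and its value is $1$.

In the situation of 2 we have $\A=\alpha$, $B_\A=\{\varnothing,X\}$ and $\sP=\pi$. Two values of $\pi$ which meet are equal, so $\Sep=X$. By Definition \ref{def:scheme}, the structure $M$ for $\cG=\{X\}$ is isomorphic to the realized graph. Hence $\theta^\sharp$ has value $\varnothing$.
\end{proof}

\subsection{Countermodels in forcing extensions}
\begin{lemma}\label{lem:forcing}
Let $L$ be a logic. If, with nonzero value in some $\VB$, a formula $\phi$ fails in a complete $L$-algebra, then $\phi\notin\Q(L)$.
\end{lemma}
\begin{proof}
After restricting $\mathbb{B}$, choose a name $(\dot C,\dot\Box)$ which is such an algebra with value $1$. Let $C$ consist of the names that belong to $\dot C$ with value $1$, modulo equality with value $1$. This is the two-step iteration $\mathbb{B}*\dot C$. It is a complete Boolean algebra, and the meet of a family in $C$ is a name for the meet of that family in $\dot C$ \cite[Chapter 16]{Je03}. By fullness, $\dot\Box$ induces an operation on $C$. The members of $C$ together name all of $\dot C$. So, by induction, the operation that a formula defines on $C$ is induced by the one it defines on $\dot C$. Thus $C$ validates $L$ and refutes $\phi$.
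\end{proof}

\section{Realizing graphs}
We now give, for each of KTB, $\Lambda_1$ and $\Lambda_2$, one scheme which realizes every graph in an algebra for that logic. Fix a graph $(V,E)$, with edges regarded as two-element sets. Once $\alpha$ has been chosen, we write
\[\At(p):=\neg\alpha(\neg p)\wedge\forall r(\alpha(p\to r)\vee\alpha(p\to\neg r)).\]

\subsection{Symmetric frames}\label{ssec:ktb}
For KTB, Kripke frames suffice. Add to the graph a point adjacent to all vertices, and make all points reflexive. Then $\alpha(p):=\Box\Box p$ is the universal modality, and $\At(p)$ says that $p$ is a singleton. With a parameter $z$ for the set $V$, the formulas
\[\pi(p):=z\wedge p\wedge\At(p),\qquad \eta(p,q):=\neg\alpha\big(\neg(p\wedge\Diamond(q\wedge\neg p))\big)\]
realize the graph, with $Z_v=\{v\}$.

\subsection{A system of ultrafilters}
For the other two logics, adjacency will be a limit of an equivalence relation on isolated points. A related use of limits of an equivalence relation underlies the undecidability of Boolean algebras with a distinguished subalgebra \cite{Ru76}. Here the points must be ultrafilters on a set, so we need disjoint parts of a discrete set of ultrafilters to have a common limit point.

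\begin{lemma}\label{lem:limit}
Let $J$ be infinite and $2\leq|I|\leq|J|$. There are pairwise disjoint nonempty sets $D_i$ $(i\in I)$ of nonprincipal ultrafilters on $J$, with union $D$, and a nonprincipal ultrafilter $t$ on $J$, such that:
\begin{enumerate}
\item each $d\in D$ contains a set which belongs neither to $t$ nor to any other member of $D$;
\item for each $i\in I$, every member of $t$ belongs to some $d\in D_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa=2^{|J|}$. By Hausdorff's theorem \cite[Chapter 7]{Je03} there is an independent family $(a_\xi)_{\xi<\kappa}$ of subsets of $J$. Let $d_\xi$ be a nonprincipal ultrafilter containing $a_\xi$ and all $J\setminus a_\zeta$ with $\zeta\neq\xi$.

List as $(s_\xi)_{\xi<\kappa}$ the finite subsets of $I\times\Pow(J)$ whose second coordinates have empty intersection. For each $\xi$, choose $(i,b)\in s_\xi$ with $b\notin d_\xi$, and put $d_\xi$ into $D_i$. Let $F_i$ consist of the subsets of $J$ which belong to every member of $D_i$. By construction, no $s_\xi$ is contained in $\{(i,b)\mid b\in F_i\}$. Hence $\bigcup_iF_i$ has the finite intersection property. In particular $\varnothing\notin F_i$, so $D_i$ is nonempty.

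Let $t$ be an ultrafilter containing $\bigcup_iF_i$. It contains the cofinite sets and satisfies 2. Given $\xi$, choose $i$ with $d_\xi\notin D_i$. Then $J\setminus a_\xi\in F_i\subseteq t$, so $a_\xi$ witnesses 1.
\end{proof}

Apply the lemma with $I$ the disjoint union of $V$ and $E$. By item 2, for each $v\in V$ there is an ultrafilter $U_v$ on $D_v$ such that
\begin{equation}\label{eq:Uv}
a\in t\quad\text{iff}\quad\{d\in D_v\mid a\in d\}\in U_v.
\end{equation}
Let $X$ be the disjoint union of
\begin{align*}
X_0&=J, & X_2&=\{(v,j,d)\mid v\in V,\ j\in J,\ d\in D_v\},\\
X_1&=V\times J, & X_3&=\{z_{v,j}\mid v\in V,\ j\in J\},
\end{align*}
and let $Z_v=\{z_{v,j}\mid j\in J\}$. We regard ultrafilters on subsets of $X$ as ultrafilters on $X$, and name the following ones:
\begin{itemize}
\item $d^v$ is the copy on $\{v\}\times J$ of an ultrafilter $d$ on $J$;
\item $m_{v,j}$ is the copy of $U_v$ on $\{v\}\times\{j\}\times D_v$;
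\item $m_v:=\{a\subseteq X\mid\{j\mid a\in m_{v,j}\}\in t\}$;
\item $n_v$ is the copy of $t$ on $Z_v$.
\end{itemize}
Define a function $f$ from $X\setminus X_0$ to ultrafilters on $X$ by
\[f(v,j)=\text{the principal ultrafilter at }j\in X_0,\qquad f(v,j,d)=d^v,\qquad f(z_{v,j})=m_{v,j}.\]
Let $\cR$ be the range of $f$, and put
\[\cC:=D\cup\{t\}\cup\{d^v\mid v\in l\in E,\ d\in D_l\}\cup\{t^v,m_v,n_v\mid v\in V\}.\]
Finally, let
\[O(a):=\{x\in X\setminus X_0\mid a\in f(x)\}.\]
If $u$ is an ultrafilter with $X_0\notin u$, then $\bar f(u):=\{a\mid O(a)\in u\}$ is an ultrafilter. The definitions and \eqref{eq:Uv} give
\begin{equation}\label{eq:fbar}
\bar f(d^v)=d,\qquad \bar f(m_{v,j})=\bar f(m_v)=t^v,\qquad \bar f(n_v)=m_v.
\end{equation}

\begin{lemma}\label{lem:system}
\begin{enumerate}
\item The sets $\cC$ and $\cR$ are disjoint, and each member of $\cR$ contains a set belonging to no other member of $\cC\cup\cR$.
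\item If $u\in\cC\cup\cR$ and $X_0\notin u$, then $\bar f(u)\in\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
The members of $\cR$ are the principal ultrafilters at points $j\in X_0$, the $d^v$ with $d\in D_v$, and the $m_{v,j}$. For these take, respectively, $\{j\}$, the set $\{v\}\times a$ with $a\in d$ given by Lemma \ref{lem:limit}(1), and $\{v\}\times\{j\}\times D_v$. None of these sets belongs to a member of $\cC$ or to a second member of $\cR$. Item 2 follows from \eqref{eq:fbar}.
\end{proof}

\subsection{Two algebras}
Read $\{f(x)\}$ as $\varnothing$ when $x\in X_0$. Define two operations on $\Pow(X)$:
\begin{align*}
\Box_1a&:=\{x\in X\mid a\in u\text{ for all }u\in(\cC\cup\cR)\setminus\{f(x)\}\},\\
\Box_2a&:=\{x\in a\mid a\in u\text{ for all }u\in\cC\cup\{f(x)\}\}.
\end{align*}

\begin{lemma}\label{lem:variety}
For $i=1,2$, the algebra $(\Pow(X),\Box_i)$ validates $\Lambda_i$.
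\end{lemma}
\begin{proof}
For each $x\in X$ we define a Kripke frame for $\Lambda_i$ on the disjoint union of $\{x\}$ and a set $\cS_x$ of ultrafilters. The maps
\[h_x(a):=(a\cap\{x\})\cup\{u\in\cS_x\mid a\in u\}\]
are Boolean homomorphisms, and together they separate the elements of $\Pow(X)$. So it suffices to show that $h_x(\Box_ia)=\Box h_x(a)$. At the root $x$ this will be the definition of $\Box_i$, and only the points of $\cS_x$ need to be checked.

For $i=1$, let $\cS_x=\cC\cup\cR$ be a cluster, and let the irreflexive root $x$ see $\cS_x\setminus\{f(x)\}$. This frame has the form $\mathbb{F}(m,1)$ or $\mathbb{F}(m,0)$. For $u\in\cS_x$ we must show that $\Box_1a\in u$ iff $a$ belongs to all members of $\cS_x$. If it belongs to all of them, then $\Box_1a=X$. If $a\notin u'\in\cS_x$, then $\Box_1a\subseteq f^{-1}(u')$. Were this fibre in $u$, we would have $X_0\notin u$ and $\bar f(u)=u'\in\cR$, contrary to Lemma \ref{lem:system}.

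For $i=2$, let $\cS_x=\cC\cup\{f(x)\}$, and order the clusters $\{x\}$, $\{f(x)\}$, $\cC$ linearly. This is a generated subframe of some $\mathbb{C}(m)$. For $u\in\cS_x$ we must show that $\Box_2a\in u$ iff $a$ belongs to $u$ and to all members of $\cC$. If $a$ is missing from a member of $\cC$, then $\Box_2a=\varnothing$. Otherwise $\Box_2a=a\cap(X_0\cup O(a))$, and $X_0\cup O(a)\in u$ by Lemma \ref{lem:system}(2).
\end{proof}

\begin{prop}\label{prop:realize}
For $i=1,2$ there is a scheme, independent of the graph, which realizes $(V,E)$ in $(\Pow(X),\Box_i)$.
\end{prop}
\begin{proof}
Choose a set $\cS$ of ultrafilters and formulas $\alpha$, $o$ as follows:
\[
\begin{array}{c|c|c|l}
 & \cS & \alpha(p) & o(p)\\ \hline
i=1 & \cC\cup\cR & \Box\Box p & \exists r(\alpha(r\to p)\wedge\neg\alpha(\neg r)\wedge\Box\neg r)\\
i=2 & \cC & \Diamond\Box p & \exists r(\neg r\wedge\alpha(\neg r)\wedge\Diamond(r\wedge p))
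\end{array}
\]
The maps $h_x$ show that $x\in\alpha(a)$ iff $a$ belongs to the filter $F:=\bigcap\cS$. So $\At(a)$ says that exactly one member of $\cS$ contains $a$. Call a member of $\cS$ \emph{isolated} if it is singled out in this way by some $a$.

\emph{The formula $o$ defines $O$.} For $i=1$, the body of $o(a)$ holds at $x$ iff $f(x)$ is defined, is the only member of $\cS$ containing $r$, and contains $a$. For $i=2$, it holds at $x$ iff $x\notin r$, no member of $\cC$ contains $r$, and $f(x)$ is defined and contains $r\cap a$. If $a\in f(x)$, then the set chosen for $f(x)$ in the proof of Lemma \ref{lem:system} is a suitable $r$ in both cases.

\emph{Vertices.} Let $y_1,y_3$ be parameters for $X_1,X_3$, and put
\[\nu(p):=y_3\wedge o(o(p)),\qquad \pi(p):=\nu(p)\wedge\At(\nu(p)).\]
By \eqref{eq:fbar}, $\nu(a)=\bigcup\{Z_v\mid a\in t^v\}$. The members of $\cS$ containing $X_3$ are the $n_v$, and $Z_v\in n_v$. So $\pi(a)=Z_v$ if $v$ is the only vertex with $a\in t^v$, and $\pi(a)=\varnothing$ if there is no such unique vertex. In particular $\pi(\{v\}\times J)=Z_v$. Since $t^v,n_v\in\cS$, conditions 2 and 3 of Definition \ref{def:scheme} hold.

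\emph{Edges.} Let $\mu(p,q)$ be the formula
\begin{multline*}
\exists r\exists s\big(\At(r)\wedge\At(s)\wedge\alpha(\neg(r\wedge s))\wedge\alpha(r\to p\wedge y_1)\wedge\alpha(s\to q\wedge y_1)\\
\wedge\forall c\,(\alpha(r\to o(c))\lra\alpha(s\to o(c)))\big).
\end{multline*}
Then $\mu(a,b)$ says that there are distinct isolated $u,u'\in\cS$ with $a\cap X_1\in u$, $b\cap X_1\in u'$ and $\bar f(u)=\bar f(u')$.

The members of $\cS$ containing $X_1$ are the $t^v$ and certain $d^v$ with $d\in D$. The latter are isolated by Lemma \ref{lem:limit}(1). No $t^v$ is isolated, by Lemma \ref{lem:limit}(2) applied to an edge at $v$. By \eqref{eq:fbar}, the pairs $u,u'$ in question are therefore exactly the pairs $d^v,d^w$ with $\{v,w\}\in E$ and $d\in D_{\{v,w\}}$. Put
\[\eta(p,q):=\forall p'\forall q'\big(\alpha(\pi(p)\lra\pi(p'))\wedge\alpha(\pi(q)\lra\pi(q'))\to\mu(p',q')\big).\]
Let $\pi(a)=Z_v$ and $\pi(b)=Z_w$. Then $\eta(a,b)$ says that $\mu(a',b')$ holds whenever $\pi(a')=Z_v$ and $\pi(b')=Z_w$.

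Suppose $\{v,w\}\in E$. For such $a',b'$, the set $\{j\mid(v,j)\in a',\ (w,j)\in b'\}$ belongs to $t$, and hence to some $d\in D_{\{v,w\}}$. Then $d^v,d^w$ witness $\mu(a',b')$. If $\{v,w\}\notin E$, including the case $v=w$, then $\mu$ fails for $a'=\{v\}\times J$ and $b'=\{w\}\times J$. This proves condition 4.
\end{proof}

\subsection{The complexity theorem}
\begin{theorem}\label{thm:hard}
Let $L$ be contained in $\mathrm{KTB}$, $\Lambda_1$ or $\Lambda_2$.
\begin{enumerate}
\item $\Val$ is many-one reducible to $\Q(L)$. If $L$ is finitely axiomatizable, the two sets are many-one equivalent.
\item Both $\Q(L)$ and $\Qat(L)$ are $\Pi^1_2$-hard, and hence not axiomatizable.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Lambda\supseteq L$ be one of the three logics. Take its scheme from Section \ref{ssec:ktb} or Proposition \ref{prop:realize}, and send a second-order sentence $\psi$ to $(\psi')^\sharp$. Lemma \ref{lem:coding} and Proposition \ref{prop:interp} give:
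\begin{itemize}
\item[(a)] if $\psi\in\Val$, then $(\psi')^\sharp$ is valid in every complete algebra;
\item[(b)] if $\psi$ is false in some structure, then $(\psi')^\sharp$ fails in an atomic complete $\Lambda$-algebra.
\end{itemize}
Statement (b) is a theorem of ZFC, and $\Lambda$ is arithmetically defined and so unchanged by forcing. If $\psi\notin\Val$, we may thus apply (b) in a suitable $\VB$, and Lemma \ref{lem:forcing} yields $(\psi')^\sharp\notin\Q(L)$. Together with (a), this is the reduction in 1.

Conversely, let $L$ be axiomatized by $\lambda$. From $\phi$ one can compute a second-order sentence saying that, if the structure is a complete algebra validating $\lambda$, then it validates $\phi$. If this sentence is in $\Val$, then it is true in all structures, so $\phi\in\Q(L)$. If it is not, then $\phi\notin\Q(L)$ by Lemma \ref{lem:forcing}.

For 2, let $S\subseteq\omega$ have a $\Pi^1_2$ definition. Let $\psi_n$ say that, if the structure is isomorphic to the standard model of arithmetic, then $n$ satisfies that definition. If $n\in S$, then $\psi_n\in\Val$ by Shoenfield absoluteness. If $n\notin S$, then $\psi_n$ is false in some structure. Now apply (a) and (b).
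\end{proof}

\section{The G\"odel--L\"ob and Grzegorczyk logics}
In this section we adapt Lemma \ref{lem:compr} to frames without cycles. One point will see the whole graph, while a root below it quantifies over sets of vertices. No maximum principle is used, and the lower bound is weaker.

\begin{theorem}\label{thm:GL}
If $L$ is contained in $\mathrm{GL}$ or $\mathrm{Grz.2}$, then $\Q(L)$ and $\Qat(L)$ are $\Pi^0_2$-hard, and hence not axiomatizable.
\end{theorem}
\begin{proof}
We reduce the set of indices of Turing machines which halt on all inputs.

\emph{First-order formulas.} Use Lemma \ref{lem:coding}(1) for the relational vocabulary of arithmetic. Let $\sigma(x,y)$ define the successor relation of the coded structure. Let $\lambda_n(x,y)$ say that there is a $\sigma$-path of length $n$ from $x$ to $y$, so that $\lambda_0$ is equality. Let $\zeta_i(x,y)$ say that the coded structure is a model of Robinson arithmetic, that $x$ is its zero, and that $y$ is an element of it which fails the $\Sigma_1$ formula ``machine $i$ halts on $y$''. If machine $i$ is total, then every $\zeta_i\wedge\lambda_n$ is inconsistent, by $\Sigma_1$-completeness. Otherwise some $\zeta_i\wedge\lambda_n$ is satisfied in a graph.

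\emph{Frames.} Given a graph, take as points its vertices $v$, its edges $l$, a \emph{marker} $v'$ and a \emph{pointer} $z_v$ for each vertex, a \emph{hub} $h$, a root and a top. Let $<$ be the strict order with that root and top which is generated by
\[l<v\ \ (v\in l),\qquad h<l,\qquad v'<v,\qquad z_v<v',\qquad z_v<h.\]
It has finite height. So $<$ gives a GL-frame and $\leq$ gives a Grz.2-frame. What follows applies to both.

\emph{Modal formulas.} Put
\[\blacksquare r:=\big(\Box\top\wedge\forall p\forall q(\Box(p\wedge q)\lra\Box p\wedge\Box q)\big)\to\Box r.\]
This operation preserves finite meets in every complete algebra, and it equals $\Box$ on Kripke frames. Write $[k]\phi$ for $\blacksquare(k\to\phi)$ and $\langle k\rangle$ for its dual. Take parameters $k_V,k_E,k_M,k_Z,k_H$, intended for the vertices, edges, markers, pointers and hub. Let $\sR:=[k_Z]$, $\sH:=[k_H]$ and $\sK:=\sR\sH$. For this proof, redefine
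\begin{align*}
\Dom(p)&:=\langle k_V\rangle p\wedge\forall r([k_V](p\to r)\vee[k_V](p\to\neg r)),\\
p\approx q&:=[k_V](p\lra q),\\
\Edg(p,q)&:=\neg(p\approx q)\wedge\langle k_E\rangle(\langle k_V\rangle p\wedge\langle k_V\rangle q),\\
\sP(p)&:=\sH\,\Dom(p)\wedge\langle k_M\rangle\langle k_V\rangle p,\\
p\mem c&:=\sR(\sP(p)\to c).
\end{align*}
Define $\theta^\dagger$ for first-order $\theta$ as in Section \ref{sec:interp}. For $\theta(x,y)$, let $\theta^\ddagger(p,q)$ be the conjunction of $\theta^\dagger(p,q)$, $\Dom(p)$, $\Dom(q)$ and the translations of the equality axioms. Let $\chi_i(p_0,p_1)$ be the conjunction of:
\begin{enumerate}
\item[(i)] $\sR\,\forall p\forall q(\sP(p)\wedge\sP(q)\to\sH\lambda_0^\ddagger(p,q))$;
\item[(ii)] $\forall r(\neg\sR\neg\sH r\to\sK r)$;
\item[(iii)] $\forall q(\sK\,\Dom(q)\to\neg\sR\neg\sP(q))$;
\item[(iv)] $\neg\sK\bot\wedge\sK\zeta_i^\ddagger(p_0,p_1)$;
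\item[(v)] $\forall c\big(p_0\mem c\wedge\forall p\forall q(p\mem c\wedge\sK\sigma^\ddagger(p,q)\to q\mem c)\to p_1\mem c\big)$.
\end{enumerate}

\emph{Suppose machine $i$ is not total.} Take a graph in which $\zeta_i\wedge\lambda_n$ holds of $v_0,v_1$, and evaluate $p_0,p_1$ as $\{v_0\},\{v_1\}$ in its frame. At the hub, $\Dom(a)$ says that $a$ contains exactly one vertex, and the translation $\dagger$ describes the graph. At $z_v$, the formula $\sP(a)$ says that $v$ is the only vertex in $a$. At each pointer $\sH a$ says that $h\in a$, and at the root $\sK a$ says the same. Hence (i)--(iv) hold at the root. So does (v), by following the singletons along the $\sigma$-path from $v_0$ to $v_1$. Thus $\neg\chi_i\notin\Qat(L)$.

\emph{Suppose machine $i$ is total.} In any complete algebra, fix values of the parameters and values $a_0,a_1$ of $p_0,p_1$, and let $\chi$ be the value of $\chi_i$. Put
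\[t(b):=\bigvee_n\lambda_n^\ddagger(a_0,b),\qquad c:=\bigvee_a(\sP(a)\wedge\sH t(a)).\]
First-order logic is sound for Boolean-valued structures, so
\begin{equation}\label{eq:reach}
t(a)\wedge(\lambda_0^\ddagger(a,b)\vee\sigma^\ddagger(a,b))\leq t(b),\qquad
\zeta_i^\ddagger(a_0,a_1)\leq t(a_0)\wedge\neg t(a_1).
\end{equation}
Let $g$ be the value of the formula following $\sR$ in (i). By \eqref{eq:reach} and the definition of $c$,
\[\sH t(b)\leq\sP(b)\to c,\qquad g\wedge\sP(b)\wedge c\leq\sH t(b).\]
By (i) and (iii), the element $\chi\wedge\sK\,\Dom(b)\wedge(b\mem c)$ lies below $\neg\sR\neg(g\wedge\sP(b)\wedge c)$, and hence below $\neg\sR\neg\sH t(b)$. Using (ii), we obtain
\begin{equation}\label{eq:code}
\sK t(b)\leq(b\mem c),\qquad \chi\wedge\sK\,\Dom(b)\wedge(b\mem c)\leq\sK t(b).
\end{equation}
Now (iv), \eqref{eq:reach} and \eqref{eq:code} give $\chi\leq(a_0\mem c)$ and
\[\chi\wedge(a\mem c)\wedge\sK\sigma^\ddagger(a,b)\leq\sK(t(a)\wedge\sigma^\ddagger(a,b))\leq\sK t(b)\leq(b\mem c).\]
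By (v), $\chi\leq(a_1\mem c)$, and so $\chi\leq\sK t(a_1)$ by (iv) and \eqref{eq:code}. But (iv) and \eqref{eq:reach} also give $\chi\leq\sK\neg t(a_1)\wedge\neg\sK0$. Hence $\chi=0$, and $\neg\chi_i\in\Q(L)$.

Since $\Q(L)\subseteq\Qat(L)$, the map $i\mapsto\neg\chi_i$ is a reduction to both sets.
\end{proof}

\section*{Part II: Decidability}

\section{Translation into the language of Boolean algebras}\label{sec:transl}
This part concerns the normal extensions of K5 which are not contained in $\Lambda_1$. In this section we reduce them to one sequence of logics and translate formulas into first-order statements about a Boolean algebra with a filter. We use the results of Nagle and Thomason \cite{Na81,NT85} that every normal extension of K5 has the finite model property and is finitely axiomatizable.

\subsection{A sequence of logics}
From now on $\A$ abbreviates $\Box\Box$. For $N\geq1$ let
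\[\beta_N:=\bigwedge_{1\leq i\leq N}\Diamond p_i\wedge\bigwedge_{1\leq i<j\leq N}\A\neg(p_i\wedge p_j)\to(\Box q\to\A q),\]
and let $L_N$ be the normal logic $\mathrm{KD5}\oplus\beta_N$.

\begin{lemma}\label{lem:reduce}
Let $L\supseteq\mathrm{K5}$ be normal and not contained in $\Lambda_1$. For some $N$, the set $\Q(L)$ is computable from $\Q(L_N)$, and $\Qat(L)$ is computable from $\Qat(L_N)$.
\end{lemma}
\begin{proof}
Choose $N$ such that $\mathbb{F}(N,1)$ refutes $L$. We claim that $\beta_N\in L$. Otherwise $\beta_N$ fails at the root of a finite rooted $L$-frame. Such a frame is a dead end, a cluster, or some $\mathbb{F}(m,k)$. The failure of $\beta_N$ forces the last case, with $m\geq N$ and $k\geq1$. Then $\mathbb{F}(N,1)$ is a bounded morphic image of an $L$-frame, a contradiction.

Suppose $\Box$ is normal and $e\leq\Box e$. Then $a\mapsto e\wedge a$ maps $(B,\Box)$ onto $B\res e$ with the operation $a\mapsto e\wedge\Box a$. It preserves $\Box$ and all meets, so it commutes with every formula. If $B$ is atomic, so is $B\res e$.

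Let $\lambda$ be the universal closure of an axiom for $L$ over K5. In a K5-algebra, $e=\lambda\wedge\A\lambda$ satisfies $e\leq\Box e$, and $B\res e$ is an $L$-algebra. So $\phi\in\Q(L)$ iff $\lambda\wedge\A\lambda\to\phi$ belongs to $\Q(\mathrm{K5}\oplus\beta_N)$.

Both $\Box0$ and $\neg\Box0$ also satisfy $e\leq\Box e$. So a formula belongs to $\Q(\mathrm{K5}\oplus\beta_N)$ iff it belongs to $\Q(L_N)$ and is valid when $\Box$ is constantly $1$. The latter is the validity of a quantified Boolean formula, which is decidable. The same arguments apply to $\Qat$.
\end{proof}

\subsection{Descriptions}
Fix $N$. In the rest of Part II, $(B,\Box)$ ranges over complete $L_N$-algebras. The Kripke completeness of KD5 shows that $\A$ is a belief operator and that
\begin{equation}\label{eq:K5}
\A a\leq\Box a,\qquad[\Box a=\A a]=1.
\end{equation}
Let $\rho:=\forall p(\A p\to p)$. In a Kripke frame this is the set of reflexive points.

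Let $\cL$ be the first-order language of Boolean algebras with a constant $r$ and a unary predicate $G$, and let $\cL_0$ be $\cL$ without $G$. Translate $\theta\in\cL$ into a formula $\theta^*$ by reading $r$ as $\rho$, an equation $s=s'$ as $[s=s']$, and $G(s)$ as $\Box s$. Connectives and quantifiers are unchanged. This makes $B$ a $B$-valued $\cL$-structure. The axioms of equality and of Boolean algebras have value $1$, and hence so do their first-order consequences. By Lemma \ref{lem:max}, $\theta^*$ is extensional whenever $\theta\in\cL_0$.

For $\theta\in\cL$, let $\theta_0\in\cL_0$ result from replacing each $G(s)$ by $s=1$. The axiom $\beta_N$ is needed in the next lemma, which extends \eqref{eq:K5} to formulas with quantifiers.

\begin{lemma}\label{lem:key}
For every $\theta\in\cL$ and all $\bar b$, we have $[\theta^*(\bar b)=\theta_0^*(\bar b)]=1$.
\end{lemma}
\begin{proof}
Let $k=\forall p(\Box p\to\A p)$. By induction, $k\leq\theta^*\lra\theta_0^*$. So it suffices to prove $\A k=1$.

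Let $e\in B_\A$ be the value of ``there are $N$ pairwise disjoint nonzero elements''. By Lemma \ref{lem:max} there are $a_1,\ldots,a_N$ with
\[e=\bigwedge_i\neg\A\neg a_i\wedge\bigwedge_{i<j}\A\neg(a_i\wedge a_j).\]
Let $e'$ be the same expression with $\Diamond a_i$ in place of $\neg\A\neg a_i$. Then $[e=e']=1$ by \eqref{eq:K5}, and $e'\leq k$ by $\beta_N$. Hence $e=\A e=\A e'\leq\A k$.

A Boolean algebra without $N$ pairwise disjoint nonzero elements has fewer than $2^N$ elements. By Lemma \ref{lem:max} there are therefore $b_1,\ldots,b_{2^N}$ with $\neg e\leq\bigvee_i[a=b_i]$ for all $a$. Let $e''=\bigwedge_i(\Box b_i\to\A b_i)$. Then $\neg e\wedge e''\leq k$ by the equality axioms, and $\A e''=1$ by \eqref{eq:K5}. Hence $\neg e=\A(\neg e\wedge e'')\leq\A k$.
\end{proof}

\begin{definition}
A formula $\psi(z,\bar q)\in\cL_0$ \emph{describes} $\phi(\bar q)$ if $[c=\phi(\bar b)]=\psi^*(c,\bar b)$ for all $c,\bar b$ in all complete $L_N$-algebras.
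\end{definition}

The formulas $q$, $\rho$ and $\bot$ are described by $z=q$, $z=r$ and $z=0$. If $\psi_1,\psi_2$ describe $\phi_1,\phi_2$, then $\phi_1\to\phi_2$ is described by
\[\exists z_1\exists z_2\big(\psi_1(z_1)\wedge\psi_2(z_2)\wedge(z=\neg z_1\vee z_2)\big).\]
By Lemma \ref{lem:key} and \eqref{eq:belief}, for $\theta\in\cL$ the formula $\theta^*$ is described by $(\theta_0\to z=1)\wedge(\neg\theta_0\to z=0)$. We treat quantifiers separately below $\rho$ and below $\neg\rho$.

\begin{lemma}\label{lem:join}
Suppose $\psi$ describes $\phi(p,\bar q)$, and let $s=\rho\wedge\bigvee_a\phi(a,\bar b)$. Then, for all $c$,
\[\A(s\to c)=\bigwedge_a\A(\rho\wedge\phi(a,\bar b)\to c).\]
Moreover, a description of $\rho\wedge\exists p\,\phi$ can be computed from $\psi$.
\end{lemma}
\begin{proof}
Call the right-hand side $e$. It is the value at $c,\bar b$ of the $\cL_0$-formula
\[\mathrm{ub}(y,\bar q):=\forall p\forall z\big(\psi(z,p,\bar q)\to(r\wedge z\leq y)\big),\]
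so $e\in B_\A$. Monotonicity gives $\A(s\to c)\leq e$. Since $\rho\wedge\A d\leq d$ for all $d$, we have $e\wedge\rho\wedge\phi(a,\bar b)\leq c$ for all $a$. Thus $e\leq s\to c$, and $e\leq\A(s\to c)$ by \eqref{eq:belief}. It follows that $\forall y(z\leq y\lra\mathrm{ub}(y,\bar q))$ describes $\rho\wedge\exists p\,\phi$.
\end{proof}

\begin{lemma}\label{lem:null}
For every $\theta(p,\bar q)\in\cL$,
\[\neg\rho\wedge\exists p(p\wedge\theta^*)\;=\;\neg\rho\wedge(\exists p\,\theta)^*\;=\;\neg\rho\wedge\exists p(\neg p\wedge\theta^*).\]
\end{lemma}
\begin{proof}
The outer terms clearly lie below the middle one. The element $\neg\rho$ is the join of the elements $n=\A b\wedge\neg b$, and $\A\neg n=1$ for each of them by \eqref{eq:belief}. Hence $\theta^*$ takes the same value at $a$, at $a\vee n$ and at $a\wedge\neg n$. The last two witness that $n\wedge\theta^*(a)$ lies below $\exists p(p\wedge\theta^*)$ and below $\exists p(\neg p\wedge\theta^*)$, respectively. Now take the join over $n$ and $a$.
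\end{proof}

\begin{prop}\label{prop:transl}
From any formula $\phi(\bar q)$ one can compute
\begin{enumerate}
\item a description of $\phi$, and
\item a Boolean combination $\hat\phi$ of the variables $\bar q$ and of formulas $\theta^*(\bar q)$ with $\theta\in\cL$, such that $\neg\rho\leq\phi\lra\hat\phi$ in all complete $L_N$-algebras.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $\phi$, with $\exists$ as the primitive quantifier. The atomic and Boolean cases follow from the remarks above. If $\psi$ describes $\phi$, then
\[\Box\phi=\big(\exists z(\psi(z,\bar q)\wedge G(z))\big)^*,\]
which gives both items for $\Box\phi$.

For $\exists p\,\phi$, write $\hat\phi$ as a disjunction of formulas $\tau\wedge p\wedge\theta^*$ and $\tau\wedge\neg p\wedge\theta^*$, with $\tau$ Boolean in $\bar q$. Replace each disjunct by $\tau\wedge(\exists p\,\theta)^*$, and call the result $\chi$. By Lemma \ref{lem:null}, $\chi$ satisfies item 2. Finally,
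\[\exists p\,\phi=(\neg\rho\wedge\chi)\vee(\rho\wedge\exists p\,\phi).\]
The first disjunct has a description by the remarks above, and the second by Lemma \ref{lem:join}.
\end{proof}

\section{The first-order theory}
We now determine which $\cL$-sentences hold in all complete $L_N$-algebras, and deduce decidability.

\begin{definition}
The finite $\cL$-theory $T_N$ says that:
\begin{enumerate}
\item the structure is a nontrivial Boolean algebra and $G$ is a proper filter;
\item if there are $N$ pairwise disjoint elements none of whose complements is in $G$, then $G=\{1\}$;
\item the atoms below $r$ have a supremum.
\end{enumerate}
The theory $T_N^{\mathrm{at}}$ says in addition that every nonzero element below $r$ lies above an atom.
\end{definition}

\begin{lemma}\label{lem:sound}
The axioms of $T_N$ have value $1$ in every complete $L_N$-algebra, and those of $T_N^{\mathrm{at}}$ have value $1$ in every atomic one.
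\end{lemma}
\begin{proof}
Axiom 1 follows from normality and seriality, and axiom 2 from $\beta_N$. For axiom 3, let $\mathrm{at}(p)\in\cL_0$ say that $p$ is an atom. Apply Lemma \ref{lem:join} to $p\wedge\mathrm{at}^*(p)$. By \eqref{eq:belief}, the resulting $s$ satisfies
\[\A(s\to c)=\bigwedge_a\big(\mathrm{at}^*(a)\to\A(\rho\wedge a\to c)\big)\]
for all $c$. So, with value $1$, $s$ is the supremum of the atoms below $r$.

Let $B$ be atomic and $b\in B$. Let $e\in B_\A$ be the value of ``$b\wedge r$ is nonzero and lies above no atom'', and suppose $e\neq0$. Then $e\wedge b\wedge\rho\neq0$, since otherwise $e\leq\A\neg(b\wedge\rho)$ by \eqref{eq:belief}. Take an atom $a$ of $B$ below $e\wedge b\wedge\rho$. The statements $a\leq b\wedge r$ and ``for every $y$, either $a\leq y$ or $a\leq\neg y$'' have value $1$. Since $a\leq\rho$, we also have $a\leq\neg\A\neg a$, which is the value of $a\neq0$. Hence $a\leq\neg e$, a contradiction.
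\end{proof}

The converse uses four classical results, which can be found in \cite[Sections 5.5, 6.1 and 6.3]{CK90}.
\begin{itemize}
\item (Tarski) A Boolean algebra whose atoms have a supremum is elementarily equivalent to a complete one, and an atomic Boolean algebra to a power set algebra.
\item (Ershov \cite{Er64}) Every Boolean algebra is elementarily equivalent to a quotient of $\Pow(\omega)$.
\item (Feferman--Vaught) Products preserve elementary equivalence.
\item (Keisler--Shelah) Elementarily equivalent structures have isomorphic ultrapowers by one and the same ultrafilter.
\end{itemize}

\begin{lemma}\label{lem:models}
For every model $M$ of $T_N$ there are a complete $L_N$-algebra and an atom $w\leq\neg\rho$ of it such that, for all $\cL$-sentences $\theta$,
\[w\leq\theta^*\quad\text{iff}\quad M\models\theta.\]
If $M\models T_N^{\mathrm{at}}$, the algebra can be chosen atomic.
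\end{lemma}
\begin{proof}
Choose a complete $C\equiv M\res r$, which is a power set algebra if $M\models T_N^{\mathrm{at}}$. Choose a filter $F_0$, possibly improper, with $\Pow(\omega)/F_0\equiv M\res\neg r$. Let $U_0$ be a nonprincipal ultrafilter on $\omega$, let $Y=\omega\times\omega$, and put
\[F=\big\{a\subseteq Y\;\big|\;\{i\mid\{j\mid(i,j)\in a\}\in U_0\}\in F_0\big\}.\]
Then $\Pow(Y)/F\cong\Pow(\omega)/F_0$ and $\bigcap F=\varnothing$.

Let $B_0=C\times\Pow(Y)$, and let $k$ be the quotient map onto $M_0=C\times(\Pow(Y)/F)$. With $r$ read as $(1,0)$, the structure $M_0$ is $\cL_0$-elementarily equivalent to $M$. Put $\Box_0a=1$ if $k(a)=1$, and $\Box_0a=0$ otherwise. This is a belief operator on $B_0$. For it, the value of $\rho$ is $\bigwedge k^{-1}(1)=(1,\varnothing)$.

Take an ultrafilter $U$ on a set $I$ such that $M_0^I/U$ is isomorphic to the $\cL_0$-reduct of $M':=M^I/U$. Let $B=B_0^I\times\{0,1\}$, and let $w$ be the atom $(0,1)$. Forgetting the last coordinate, applying $k$ and factoring by $U$ gives a surjective Boolean homomorphism $h:B\to M'$. Define $\Box$ on $B$ by applying $\Box_0$ in each coordinate in $I$ and setting
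\[w\leq\Box a\quad\text{iff}\quad M'\models G(h(a)).\]
By {\L}o\'s's theorem, $h(\Box a)=1$ if $h(a)=1$, and $h(\Box a)=0$ otherwise. Hence $w\leq\A a$ iff $h(a)=1$.

We check that $(B,\Box)$ validates $L_N$. In the coordinates in $I$ this holds because $\Box_0$ is a belief operator. At $w$, normality and seriality hold because $G$ is a proper filter, and $\beta_N$ holds by axiom 2 in $M'$. If $w\nleq\Box a$, then $h(a)\neq1$, so $h(\neg\Box a)=1$ and $w\leq\Box\neg\Box a$. This is axiom 5.

Every coordinate of $\rho$ in $I$ is $(1,\varnothing)$, so $h(\rho)=r$. As $h(\neg w)=1$, we have $w\leq\A\neg w\wedge w\leq\neg\rho$. Finally, $w$ is an atom and $h$ is onto, so induction on $\theta$ gives $w\leq\theta^*(\bar a)$ iff $M'\models\theta(h(\bar a))$.
\end{proof}

\begin{theorem}\label{thm:dec}
If $L$ is a normal extension of $\mathrm{K5}$ not contained in $\Lambda_1$, then $\Q(L)$ and $\Qat(L)$ are decidable.
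\end{theorem}
\begin{proof}
By Lemma \ref{lem:reduce} it suffices to treat $L_N$. Taking universal closures, we need only consider sentences $\phi$. By Proposition \ref{prop:transl} we can compute $\cL$-sentences $\theta_1,\theta_2$ with
\[\neg\rho\leq\phi\lra\theta_1^*,\qquad \A\phi=\theta_2^*.\]
Here $\theta_2$ is $\psi(1)$, for a description $\psi$ of $\phi$. We claim that $\phi\in\Q(L_N)$ iff $T_N\vdash\theta_1\wedge\theta_2$.

If $T_N\vdash\theta_1\wedge\theta_2$, then $\theta_1^*=\theta_2^*=1$ by Lemma \ref{lem:sound}. The first equation gives $\neg\rho\leq\phi$, and the second gives $\rho=\rho\wedge\A\phi\leq\phi$. Conversely, if $\phi$ is valid, then so is $\A\phi$, and hence so is $\neg\rho\to\theta_1^*\wedge\theta_2^*$. By Lemma \ref{lem:models}, every model of $T_N$ satisfies $\theta_1\wedge\theta_2$.

In the same way, $\phi\in\Qat(L_N)$ iff $T_N^{\mathrm{at}}\vdash\theta_1\wedge\theta_2$. Rabin \cite{Ra69} proved that the first-order theory of Boolean algebras with distinguished ideals is decidable. Passing from an ideal to its dual filter, naming an element and adding finitely many axioms all preserve decidability. So $T_N$ and $T_N^{\mathrm{at}}$ are decidable.
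\end{proof}

\section*{Part III: Applications to the standard systems}

\section{Classification}
We now put Parts I and II together, starting with the extensions of K5.

\begin{theorem}\label{thm:K5}
For a normal logic $L\supseteq\mathrm{K5}$, the following are equivalent:
\begin{enumerate}
\item $\Q(L)$ is axiomatizable;
\item $\Qat(L)$ is axiomatizable;
\item $\Q(L)$ and $\Qat(L)$ are decidable;
\item some finite frame $\mathbb{F}(m,1)$ refutes $L$.
\end{enumerate}
If these conditions fail, then $\Q(L)$ is many-one equivalent to $\Val$.
\end{theorem}
\begin{proof}
Condition 4 says that $L\not\subseteq\Lambda_1$. It implies 3 by Theorem \ref{thm:dec}, and 3 implies 1 and 2. If 4 fails, apply Theorem \ref{thm:hard}, recalling that $L$ is finitely axiomatizable.
\end{proof}

The \emph{modal cube} consists of the fifteen normal logics axiomatized by subsets of $\{\mathrm{D},\mathrm{T},\mathrm{B},4,5\}$.

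\begin{cor}
For $L$ in the modal cube, $\Q(L)$ is axiomatizable iff $\Qat(L)$ is axiomatizable iff $L\supseteq\mathrm{K45}$.
\end{cor}
\begin{proof}
The frame $\mathbb{F}(1,1)$ is not transitive, so Theorem \ref{thm:K5} gives decidability for K45, KD45, KB5 and S5. Each of the other eleven logics is contained in KTB, KD5 or S4, so Theorem \ref{thm:hard} applies to it.
\end{proof}

Since Part I does not assume normality, it also covers E, its extensions by any of the axioms M, C and N, and Lemmon's regular logics E2--E4 \cite{Le57}. All of these are contained in S4. Table \ref{tab} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Logic $L$} & \textbf{Complete algebras} & \textbf{Neighbourhood frames}\\
\hline
E with any of M, C, N; E2--E4 & $\equiv_m\Val$ & $\Pi^1_2$-hard\\
K, KD, KT, KB, KDB, KTB & $\equiv_m\Val$ & $\Pi^1_2$-hard\\
K4, KD4, S4, S4.2, K4.3, S4.3 & $\equiv_m\Val$ & $\Pi^1_2$-hard\\
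K5, KD5 & $\equiv_m\Val$ & $\Pi^1_2$-hard\\
\hline
GL, S4.1, Grz, Grz.2 & $\Pi^0_2$-hard & $\Pi^0_2$-hard\\
\hline
K45, KD45, KB5, S5 & decidable & decidable\\
\hline
\end{tabular}
\caption{The complexity of $\Q(L)$ and $\Qat(L)$. For S5 and KD45 see also \cite{Fi70,Ho19,Di21}. For S4 over neighbourhood frames, \cite{Kr97} gives a stronger lower bound.}
\label{tab}
\end{table}

For the logics in the first five rows, no recursively enumerable calculus is sound and complete for the complete $L$-algebras. In particular, $L$ with the usual axioms and rules for quantifiers is incomplete for them. The results above do not decide Holliday's question for every logic. Among the cases left open are GL.3, Grz.3, and the tabular logics which do not contain K5.

\end{document}
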